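\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\SDP}{\mathrm{DP}_{\mathrm{shuffle}}}
\newcommand{\Dn}{\mathcal{D}^{\mathrm{noise}}}
\newcommand{\Df}{\mathcal{D}^{\mathrm{flood}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\DLap}{DLap}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title{Pure-DP Counting in the Shuffle Model:\\ Tight Communication Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

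\begin{document}
\maketitle

\begin{abstract}
We give an $\eps$-$\SDP$ protocol for binary counting with the optimal error $O(1/\eps)$ in which every user sends $O\big(\sqrt{\log n\cdot\log(2+1/\eps)}\big)$ messages in the worst case. The best previous bound was $O(\log n/\eps)$ messages in expectation (Ghazi, Kumar and Manurangsi, ITC 2024). We prove a matching lower bound, even in expectation, for protocols with short messages and $\eps\ge n^{-1/2+\Omega(1)}$. For constant $\eps$, we show that the optimal communication is $\Theta(\sqrt{\log n})$ bits per user, and that it is $\Theta(\log^{2/3}n)$ if each message must be a single bit. Once messages are slightly longer than $\log_2 n$ bits, $O(\log\log n)$ of them suffice.
\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06} limits how much the output of a computation can depend on any one person. A randomized algorithm $A$ is \emph{$(\eps,\delta)$-DP} if $\Pr[A(X)\in T]\le e^\eps\Pr[A(X')\in T]+\delta$ for all events $T$ and all datasets $X,X'$ that differ in the input of one user. This paper is about \emph{pure}-DP, the case $\delta=0$, in which no outcome is exempt from the guarantee, however unlikely it is.

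In the \emph{central} model, the users hand their data to a trusted curator. In the \emph{local} model, they trust no one and must privatize their own reports. The \emph{shuffle} model~\cite{BEM17,CSU19,EFM19} lies between the two. Each of the $n$ users applies the same randomizer to their input, using private coins, and obtains some messages. A shuffler mixes all the messages, so the analyzer sees only their multiset, which we call the \emph{view}.

\begin{definition}[\cite{CSU19,EFM19}]
A protocol is $(\eps,\delta)$-$\SDP$ if the algorithm that maps the dataset to the view is $(\eps,\delta)$-DP. We write $\eps$-$\SDP$ when $\delta=0$.
\end{definition}

\subsection{Our Contributions}

In \emph{binary summation}, or \emph{counting}, user $i$ holds $x_i\in\{0,1\}$ and the analyzer estimates $\sum_i x_i$. The optimal root mean squared error (RMSE) in the central model is $\Theta(1/\eps)$, attained by the discrete Laplace mechanism~\cite{GRS09}. With approximate-DP, the shuffle model attains this error with a constant number of messages~\cite{BBGN20,GMPV20,GKMP20}.

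Pure-DP is more expensive. Single-message protocols have error $\Omega_\eps(\sqrt n)$~\cite{BC20}. Ghazi et al.~\cite{GGK20} obtained error $\widetilde O(1/\eps^{1.5})$ with $O(\log n/\eps)$ one-bit messages, and showed that error $n^{1/2-\Omega(1)}$ requires $\Omega_\eps(\sqrt{\log n})$ bits per user in the worst case. Cheu and Yan~\cite{CY22} obtained error $O(1/\eps)$ with polynomially many messages. The best protocol known to us is that of Ghazi, Kumar and Manurangsi~\cite{GKM24}. It has error $O(1/\eps)$ and sends $O(\log n/\eps)$ one-bit messages in expectation, with no worst-case bound. They asked whether the same bound can hold in the worst case, and whether any lower bound holds in expectation.

We answer both questions and close the gap between $\sqrt{\log n}$ and $\log n$. Throughout, $\eps\le O(1)$ and
\[ \ell:=\ln(2+1/\eps). \]

\begin{theorem}\label{thm:main}
There is an $\eps$-$\SDP$ protocol for binary summation with RMSE $O(1/\eps)$ in which each user always sends $O(\sqrt{\ell\log n})$ messages from an alphabet of size $O(\ell+\log\log n)$. When written in a suitable prefix code, a user's messages have $O(\sqrt{\ell\log n}\cdot\log(2+\ell))$ bits in total.
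\end{theorem}

We also improve on~\cite{GKM24} under its own restriction to one-bit messages.

\begin{theorem}\label{thm:bit}
There is an $\eps$-$\SDP$ protocol for binary summation with RMSE $O(1/\eps)$ in which each user always sends $O\big((\log n/\eps)^{2/3}\big)$ one-bit messages.
\end{theorem}

The next theorem shows that these bounds are tight: Theorem~\ref{thm:main} in its number of messages for all $\eps\ge n^{-1/2+\Omega(1)}$, and both theorems in their number of bits for constant $\eps$.

\begin{theorem}\label{thm:lower}
Fix $\zeta>0$ and let $1/n\le\eps\le O(1)$. Consider an $\eps$-$\SDP$ protocol for binary summation with RMSE at most $\alpha$, where $1\le\alpha\le n^{1/2-\zeta}$. On some input, a user sends in expectation
\begin{enumerate}
\item[(a)] $\Omega(\sqrt{\ell\log n})$ messages, if the alphabet has size at most $n^{1-\zeta}/\alpha^2$;
\item[(b)] $\Omega(\sqrt{\ell\log n})$ bits, if the messages are arbitrary nonempty binary strings;
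\item[(c)] $\Omega(\log^{2/3}n)$ messages, if each message is a single bit.
\end{enumerate}
\end{theorem}

For constant $\eps$ and constant error, part (a) covers alphabets of size up to $n^{1-\zeta}$. This range is essentially the best possible.

\begin{theorem}\label{thm:long}
Fix $\eps,\zeta>0$. For all large $n$, there is an $\eps$-$\SDP$ protocol for binary summation with RMSE $O(1/\eps)$ in which each user sends $O(\log\log n)$ messages from an alphabet of size at most $n^{1+\zeta}$.
\end{theorem}

The analyzer in Theorem~\ref{thm:long} performs an exhaustive search, whereas the other analyzers compute a weighted sum. In all three protocols the error can be brought arbitrarily close to that of the discrete Laplace mechanism (Theorem~\ref{thm:formal}).

\paragraph{Protocol for Real Summation.}
For inputs in $[0,1]$, the protocol of~\cite{GKM24} has RMSE $O(1/\eps)$ and sends $O(\log^3 n/\eps)$ messages in expectation. We obtain the following.

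\begin{corollary}\label{cor:real}
For every fixed $\rho>0$, there is an $\eps$-$\SDP$ protocol for real summation with mean squared error (MSE) at most $(1+\rho)\cdot2/\eps^2$ in which each user always sends $O(\log n)$ messages of $O(\log\log n)$ bits each.
\end{corollary}

\subsection{Technical Overview}

We keep the three kinds of messages used in~\cite{GKMP20,GKM24}:
\begin{itemize}
\item \emph{Input messages}, which with tiny probability are replaced by input-independent ones.
\item \emph{Noise messages}, which carry negative binomial shares of discrete Laplace noise.
\item \emph{Flooding messages}, which cancel in the analyzer's sum.
\end{itemize}
We first truncate the noise shares at $R=O(\log n/\eps)$. A P\'olya urn identity shows that a unit change of one input can be absorbed by a unit change of one share. This fails only when that share equals $R$, an event rare enough to be hidden by the input-independent messages.

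Sending integers up to $R$ in unary, as the earlier protocols do, costs $R$ messages. We instead give each message a weight and write integers in a randomized, redundant number system. The digits must not reveal how the total is divided among the users. We show that it suffices for the encodings of $a$ and $a+1$ to have nearly equal moment generating functions (MGFs) on a bounded region. Indeed, near any view, either the flood is almost an exponential function whose exponent lies in this region, or it varies so steeply that the input-independent messages dominate. The MGF condition can be met with digits of magnitude about $\sqrt{\log n}$.

Two earlier ideas are behind this. Ghazi et al.~\cite{GGK20} showed that a bounded MGF ratio is \emph{necessary} for pure-DP. They also showed, using discrete Gaussians, that their lower bound argument cannot go beyond $\sqrt{\log n}$. Cheu and Yan~\cite{CY22}, building on~\cite{IKOS06,BBGN20}, separated the addition of noise from an aggregation step that is secure in a likelihood-ratio sense.

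For the lower bounds, we show that accuracy forces a linear function of a user's messages to reveal the input through its phase. This reduces the problem to one real variable, where we combine the MGF condition with complex analysis. Theorem~\ref{thm:long} escapes this argument by using a random code whose decoder is not linear.

\section{Preliminaries}

We work with finite nonnegative measures on $\Z^k$. Juxtaposition denotes convolution and inequalities between measures are pointwise, so convolution preserves inequalities. For $A\subseteq\R^k$, let $\bone_A$ be the counting measure on $A\cap\Z^k$. If $\mu$ is a distribution supported on a box $B=-B$, then for all $h\ge1$,
\begin{equation}\label{eq:box}
\mu\le\bone_B\qquad\text{and}\qquad\bone_{hB}\le\bone_{(h+1)B}\,\mu .
\end{equation}
The MGF of $\mu$ is $\hat\mu(t)=\sum_y\mu(y)e^{\ip ty}$. Multiplying $\mu(y)$ by $e^{\ip ty}$ and normalizing is called \emph{tilting} by $t$. A positive function is \emph{$\kappa$-log-Lipschitz} if its logarithm is $\kappa$-Lipschitz. This property is preserved by positive linear combinations.

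The \emph{negative binomial distribution} $\NB(r,\beta)$ gives $j\ge0$ probability proportional to $\binom{j+r-1}{j}\beta^j$. The \emph{discrete Laplace distribution} $\DLap(a)$ gives $j\in\Z$ probability proportional to $e^{-a|j|}$, and has variance $1/(2\sinh^2(a/2))$. If $\xi_1^\pm,\dots,\xi_n^\pm\sim\NB(1/n,e^{-a})$ are independent, then $\sum_i\xi_i^+$ and $\sum_i\xi_i^-$ are geometric, and their difference has distribution $\DLap(a)$.

Implicit constants may depend on $\rho$, $\zeta$ and the upper bound on $\eps$. We assume that $n$ is sufficiently large. For Theorems~\ref{thm:main} and~\ref{thm:bit} and Corollary~\ref{cor:real} this loses nothing, since each user can simulate a constant number of additional users with input $0$.

\section{Counting Protocol}

We prove the upper bounds in the following stronger form.

\begin{theorem}\label{thm:formal}
For every fixed $\rho\in(0,1/2]$, Theorems~\ref{thm:main}, \ref{thm:bit} and~\ref{thm:long} hold with MSE at most $(1+\rho)\Var(\DLap(\eps))$.
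\end{theorem}

\subsection{Encodings}

\begin{definition}
An \emph{encoding} of range $R$ consists of positive integer weights $w=(w_j)_{j\le k}$, a box $B=\prod_j[-s_j,s_j]$ with integer $s_j$, and, for each integer $|a|\le R$, a distribution $G_a$ on $\{y\in B\cap\Z^k:\ip wy=a\}$. Its \emph{size} is $S=\sum_js_j$.
\begin{itemize}
\item It is \emph{$(\eta,L)$-smooth} if $a\mapsto\hat G_a(t)$ is $\eta$-log-Lipschitz whenever $\sum_js_j|t_j|\le L$.
\item It is \emph{$b$-ary}, for an integer $b\ge2$, if for some $J$ the weights include $1,b,\dots,b^J$ and none exceeds $b^J$, and if $s_j\ge b$ for all $j$.
\end{itemize}
\end{definition}

Given a $b$-ary encoding, designate one \emph{power coordinate} for each of $1,b,\dots,b^J$, with unit vectors $e_0,\dots,e_J$. Let $k'$ be the number of other coordinates. Define the \emph{relations} as follows. For each $j<J$, take $be_j-e_{j+1}$. For each other coordinate, take its unit vector minus the base-$b$ expansion of its weight in $e_0,\dots,e_J$. These $k-1$ vectors lie in $B$ and in the lattice $\Lambda=\Z^k\cap w^\perp$.

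\begin{lemma}\label{lem:lattice}
The relations form a basis of $\Lambda$. The coefficients of any $z\in\Lambda\cap4B$ in this basis are at most $4(1+k'b)\max_js_j/(b-1)$ in absolute value. For every real $z\in w^\perp$, there is $z'\in\Lambda$ with $z'-z\in B$.
\end{lemma}

\begin{proof}
Let $z\in\Lambda$. The coefficients of the $k'$ relations of the second kind must be the corresponding entries of $z$. Subtracting them leaves a vector $\tilde z\in\Lambda$ on the power coordinates. The remaining coefficients are determined by $d_j=(\tilde z_j+d_{j-1})/b$ with $d_{-1}=0$, and are integers because $\sum_j\tilde z_jb^j=0$. If $z\in4B$, then $|\tilde z_j|\le4(1+k'b)\max_is_i$, and the bound follows.

For the last claim, sort the weights as $1=w_1\le\dots\le w_k$, so that $w_{j+1}\le bw_j$. Choose integers $z'_k,\dots,z'_1$ in turn so that $r_j=\sum_{i\ge j}w_i(z'_i-z_i)$ satisfies $|r_j|\le w_j/2$. Then $|z'_j-z_j|\le(1+b)/2\le s_j$. Also $r_1=\ip w{z'}$ is an integer with $|r_1|\le1/2$, so it is zero.
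\end{proof}

\subsection{Algorithm}

For now we assume $\eps\ge n^{-0.51}$. Smaller $\eps$ is handled in Section~\ref{sec:together}.

\begin{condition}\label{cond}
Let $C\ge30$ be a large absolute integer constant. The parameters are as follows.
\begin{itemize}
\item $\eta=\Theta(\eps)$ is at most $\min\{1,\eps/4\}$, and is small enough that $\eps'=\eps-3\eta$ satisfies $\Var(\DLap(\eps'))\le(1+\rho/4)\Var(\DLap(\eps))$.
\item $L_0=C\ln n$, $R=\lceil L_0/\eps'\rceil$ and $q=n^{-6}$.
\item $(w,B,G)$ is an encoding of range $R$, and $W=(30C)B\cap\Z^k$ satisfies $|W|\le e^{L_0/4}$.
\item $\Dn$ is $\NB(1/n,e^{-\eps'})$ conditioned on being at most $R$.
\item $\Df$ is a distribution on $\Lambda\cap10B$.
\end{itemize}
\end{condition}

We allow inputs in $\{0,\dots,R\}$, which will be useful for real summation. The offset $o=(30C+12)(s_1,\dots,s_k)$ makes all message counts nonnegative.

\begin{algorithm}[h]
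\caption{\small Counting Randomizer, on input $x$}\label{alg:rand}
\begin{algorithmic}[1]
\STATE With probability $1-q$ sample $y\sim G_x$; otherwise sample $y$ uniformly from $W$
\STATE Sample $\xi^+,\xi^-\sim\Dn$, and then $y^+\sim G_{\xi^+}$ and $y^-\sim G_{-\xi^-}$
\STATE Sample $z\sim\Df$
\STATE For each $j$, send $(y+y^++y^-+z+o)_j$ copies of the message $j$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{\small Counting Analyzer}\label{alg:ana}
\begin{algorithmic}[1]
\STATE Let $V_j$ be the number of copies of $j$ received
\STATE Return $\ip w{V-no}$, clipped to $[0,n^2]$
\end{algorithmic}
\end{algorithm}

Each user sends $O(S)$ messages in the worst case.

\section{Analysis of the Protocol}

Condition~\ref{cond} is assumed throughout. We ignore the fixed offset and write $F=(\Df)^n$ for the total flood.

\subsection{Privacy Analysis}

We say that \emph{transfers have error $\delta$} if the following holds. For all integers $a_1,a_2,a_1',a_2'\in[-R,R]$ with $a_1+a_2=a_1'+a_2'$ and $|a_1-a_1'|=1$, there is a measure $E$ of mass at most $\delta$ such that
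\begin{equation}\label{eq:transfer}
G_{a_1}G_{a_2}F\le e^{3\eta}G_{a_1'}G_{a_2'}F+e^{-L_0/2}\bone_{25CB}F+E .
\end{equation}

\begin{lemma}[Main Privacy Guarantee]\label{lem:priv}
If transfers have error $\delta$, then the view is $(\eps,\delta)$-DP with respect to changing one input by $1$.
\end{lemma}

\begin{proof}
Suppose an input changes from $x$ to $x'=x-1$. The case $x'=x+1$ is identical, with the shares $\xi^-$ in place of $\xi^+$.

Let $p$ be the mass function of $\Dn$. For $j<R$ we have $(j+1)p(j+1)=e^{-\eps'}(j+1/n)p(j)$, and so $p(R)\le e^{-\eps'R}\le e^{-L_0}$. For $\xi\in\{0,\dots,R\}^n$, write $|\xi|=\sum_i\xi_i$, $p(\xi)=\prod_ip(\xi_i)$ and $G_\xi=\prod_iG_{\xi_i}$. The sum of all the vectors $y^+$ has distribution $Q=\sum_\xi p(\xi)G_\xi$.

Put $\pi_i(\xi)=(\xi_i+1/n)/(|\xi|+1)$, so that $\sum_i\pi_i(\xi)=1$. If $\xi_i<R$ and $\xi'$ is obtained by increasing $\xi_i$ by one, then
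\begin{equation}\label{eq:urn}
p(\xi)\pi_i(\xi)=e^{\eps'}p(\xi')\,\xi'_i/|\xi'| .
\end{equation}
We split the sum $G_xQF=\sum_{\xi,i}p(\xi)\pi_i(\xi)G_xG_\xi F$ into two parts.

For a term with $\xi_i<R$, apply \eqref{eq:transfer} to $G_xG_{\xi_i}F$, and use $\bone_{25CB}\le\bone_WG_{\xi_i}$ from \eqref{eq:box}. This gives
\[ G_xG_\xi F\le e^{3\eta}G_{x'}G_{\xi'}F+e^{-L_0/2}\bone_WG_\xi F+(\text{a measure of mass at most }\delta). \]
By \eqref{eq:urn} and $\sum_i\xi'_i/|\xi'|=1$, these terms add up to at most $e^\eps G_{x'}QF+e^{-L_0/2}\bone_WQF+E'$, where $E'$ has mass at most $\delta$.

For a term with $\xi_i=R$, use $\pi_i(\xi)\le1$ and $G_xG_R\le\bone_{2B}\le\bone_W\sum_jp(j)G_j$. These terms add up to at most $np(R)\bone_WQF$.

Let $U$ be the uniform distribution on $W$. Since $(e^{-L_0/2}+ne^{-L_0})|W|\le2e^{-L_0/4}\le\eps q$, we have shown that $G_xQF\le e^\eps G_{x'}QF+\eps qUQF+E'$. As $1+\eps\le e^\eps$, it follows that
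\[ \big((1-q)G_x+qU\big)QF\le e^\eps\big((1-q)G_{x'}+qU\big)QF+E' . \]
The rest of the view is independent and has the same distribution on both datasets, so convolving with it finishes the proof.
\end{proof}

We now derive \eqref{eq:transfer} from smoothness. Fix a point $v$, and write $g(y)=F(v-y)$ and $A=\{y\in2B\cap\Z^k:\ip wy=a_1+a_2\}$. Suppose that for some $t$ and some $g_0>0$,
\begin{equation}\label{eq:loglin}
|\ln g(y)-\ln g_0-\ip ty|\le\eta/2\ \text{ for all }y\in A,\quad\text{and}\quad a\mapsto\hat G_a(t)\text{ is $\eta$-log-Lipschitz.}
\end{equation}
Then
\begin{equation}\label{eq:compare}
(G_{a_1}G_{a_2}F)(v)\le e^{\eta/2}g_0\hat G_{a_1}(t)\hat G_{a_2}(t)\le e^{5\eta/2}g_0\hat G_{a_1'}(t)\hat G_{a_2'}(t)\le e^{3\eta}(G_{a_1'}G_{a_2'}F)(v).
\end{equation}

\begin{lemma}\label{lem:flood}
Let the encoding be $b$-ary and $(\eta,L_0)$-smooth, with $k\le n^{0.01}$ and relations $u_1,\dots,u_{k-1}$. Suppose every $\sum_jd_ju_j\in\Lambda\cap4B$ satisfies $\sum_j|d_j|\le D$, where $D^2\le\eta n^{0.89}$. If $\Df$ is uniform on $\{0,u_1,\dots,u_{k-1}\}$, then transfers have error $0$.
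\end{lemma}

\begin{proof}
Fix $v$ and let $y^*$ maximize $g$ on $A$. Then $(G_{a_1}G_{a_2}F)(v)\le g(y^*)$, so we may assume $g(y^*)>0$. If some integer point $y\in25CB$ has $g(y)\ge e^{L_0/2}g(y^*)$, then \eqref{eq:transfer} holds at $v$ because of its second term. Assume there is no such point. We will prove \eqref{eq:loglin}.

Put $u_0=0$ and write $v-y^*=\sum_{j\ge0}c_ju_j$ with $\sum_{j\ge0}c_j=n$. Then $g(y^*)=n!\,k^{-n}/\prod_jc_j!$. Some $c_i$ is at least $n^{0.99}$. If some $c_j$ were less than $n^{0.9}$, then moving $10C$ units from $c_i$ to $c_j$ would multiply this probability by at least $(n^{1/20})^{10C}=e^{L_0/2}$. It would also keep $y$ inside $(2+20C)B$, contrary to our assumption. So $c_j\ge n^{0.9}$ for all $j\ge0$.

For $z=\sum_{j\ge1}d_ju_j\in w^\perp$, put $d_0=-\sum_{j\ge1}d_j$ and define the linear function $\lambda(z)=\sum_{j\ge0}d_j\ln c_j$. For integers $|d|\le c/2$ we have $|\ln(c!/(c-d)!)-d\ln c|\le2d^2/c$. Hence, for $z\in\Lambda\cap4B$,
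\begin{equation}\label{eq:lambda}
|\ln g(y^*+z)-\ln g(y^*)-\lambda(z)|\le4D^2/n^{0.9}\le\eta/2 .
\end{equation}
In particular, our assumption gives $\lambda(z)\le L_0/2+\eta/2\le L_0$ for such $z$.

Let $\lambda^*$ be the maximum of $\lambda$ on the real set $B\cap w^\perp$, attained at $z$. By Lemma~\ref{lem:lattice}, there is $z'\in\Lambda$ with $z'-2z\in B$. Then $z'\in3B$ and $\lambda(z')\ge2\lambda^*-\lambda^*$, so $\lambda^*\le L_0$. By the Hahn--Banach theorem, $\lambda$ extends to a function $\ip t\cdot$ on $\R^k$ whose maximum on $B$ is $\sum_js_j|t_j|\le L_0$. Now \eqref{eq:loglin} follows from \eqref{eq:lambda} and smoothness.
\end{proof}

\subsection{Utility Analysis}

\begin{lemma}\label{lem:util}
The MSE of Algorithm~\ref{alg:ana} is at most $\Var(\DLap(\eps'))+2/n$.
\end{lemma}

\begin{proof}
Couple the noise shares with untruncated ones, each of which exceeds $R$ with probability at most $e^{-\eps'R}$. Except with probability $nq+2ne^{-L_0}\le2n^{-5}$, all shares agree with their untruncated versions and no user samples from $W$. In that case the error before clipping equals the signed sum of the untruncated shares, a $\DLap(\eps')$ variable. The true sum lies in $[0,n^2]$, so clipping only decreases the error and bounds it by $n^2$ in all cases.
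\end{proof}

\subsection{Communication Analysis}

It remains to construct small smooth encodings. Let $2\le b\le s$ be integers and let $L\ge1$. On input $a\in\Z$, the \emph{$(b,s)$-step} samples a \emph{digit} $y\equiv a\pmod b$ with $|y|\le s$, with probability proportional to $e^{-8Ly^2/s^2}$. It also outputs the \emph{carry} $c=(a-y)/b$.

\begin{lemma}\label{lem:step}
Suppose $s^3\le e^{2L}$ and $|t|\le L/s$. Let $\phi:\Z\to\R_{>0}$ be $\kappa$-log-Lipschitz with $\kappa\le bL/s$. Then $a\mapsto\E[e^{ty}\phi(c)]$ is $(\kappa/b+17bL/s^2)$-log-Lipschitz on $\Z$.
\end{lemma}

\begin{proof}
Put $\sigma^2=s^2/(16L)$. For real $a$, consider the untruncated sum
\[ \Psi(a)=\sum_{c\in\Z}\exp\Big(-\frac{(a-bc)^2}{2\sigma^2}+t(a-bc)\Big)\phi(c). \]
As a function of $c$, the summand is proportional to $e^{-b^2(c-c_0)^2/2\sigma^2}\phi(c)$, where $c_0=(a-t\sigma^2)/b$. Let $\bar c$ be the mean of $c$ under these weights. Then $(\ln\Psi)'(a)=b(\bar c-c_0)/\sigma^2$.

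Since $e^{\kappa c}/\phi(c)$ is nondecreasing, replacing $\phi(c)$ by $e^{\kappa c}$ can only increase $\bar c$. The weights then form a discrete Gaussian with center $c_0+\kappa\sigma^2/b^2$. The mean of a discrete Gaussian is increasing in the center, and equals the center at multiples of $1/2$. So it is always within $1/2$ of the center. Together with the symmetric bound, this gives
\[ |(\ln\Psi)'|\le\kappa/b+b/(2\sigma^2)=\kappa/b+8bL/s^2 . \]

Now let $a\in\Z$, and index the terms by $y=a-bc$. One term has $|y_0|\le s/2$. Since $|t|+\kappa/b\le2L/s$, a term with $|y|>s$ is at most
\[ \exp\Big(-(|y|+|y_0|)\Big(\frac{8L(|y|-|y_0|)}{s^2}-\frac{2L}s\Big)\Big)\le e^{-2L|y|/s} \]
times that term. These factors sum to at most $se^{-2L}/L\le1/s^2$. So the sum over $|y|\le s$ is $(\kappa/b+8bL/s^2+1/s^2)$-log-Lipschitz. The normalizing constant of the step is the special case $t=0$, $\phi=1$. Dividing by it gives the lemma.
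\end{proof}

Iterating the step contracts the Lipschitz constant, so the later digits can be much smaller than the first.

\begin{lemma}\label{lem:chain}
Let $L$ be sufficiently large, $1/L\le\kappa\le1$ and $R_0\ge1$. There is an $8$-ary encoding of range $R_0$ with weights $1,8,\dots,8^J$, where
\[ J=O(\log(LR_0)),\qquad s_0=O(\sqrt{L/\kappa}),\qquad s_j=\max\{256,s_0/2^j\}. \]
The distributions $G_a$ extend to all $a\in\Z$ (possibly leaving $B$) so that $a\mapsto\hat G_a(t)$ is $\kappa$-log-Lipschitz whenever $\max_js_j|t_j|\le L$.
\end{lemma}

\begin{proof}
Let $s_0\ge256$ be the least power of two with $320L/s_0^2\le\kappa$. Let $J$ be least with $s_J=256$ and $8^J\ge R_0$. Put $c_0=a$. For $j<J$, apply the $(8,s_j)$-step to $c_j$, obtaining the digit $y_j$ and the carry $c_{j+1}$. Finally put $y_J=c_J$. Then $\sum_j8^jy_j=a$. By induction $|c_j|\le8^{-j}|a|+s_j/2$, so $y\in B$ when $|a|\le R_0$.

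Let $\phi_j(c)=\E[\exp(\sum_{i\ge j}t_iy_i)\mid c_j=c]$. We claim that $\phi_j$ is $(320L/s_j^2)$-log-Lipschitz. This holds for $j=J$ because $|t_J|\le L/256$. If it holds for $j+1$, then the constant of $\phi_{j+1}$ is at most $1280L/s_j^2\le8L/s_j$. Lemma~\ref{lem:step} then gives the constant $(160+136)L/s_j^2$ for $\phi_j$. The case $j=0$ is the lemma.
\end{proof}

Taking $\kappa=\eta$ would cost $\sqrt{L/\eta}$ messages. To replace $1/\eta$ by $\log(1/\eta)$, we first encode the residue of $a$ modulo about $1/\eta^2$. We use random weights for this, as in the construction of random Cayley expanders~\cite{AR94}.

\begin{lemma}\label{lem:enc}
Let $M$ be the least power of $8$ that exceeds both $\eta^{-2}$ and a large absolute constant. Let $k_1=\lceil400\ln M\rceil$, and suppose $k_1\le L_0$. There is an $8$-ary, $(\eta,L_0)$-smooth encoding of range $R$ with $k=O(k_1+\log L_0)$ and $S=O(\sqrt{L_0k_1})$. The implicit constants are absolute.
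\end{lemma}

\begin{proof}
\emph{Weights.} We claim that there are $w_1,\dots,w_{k_1}\in\{1,\dots,M\}$ with
\begin{equation}\label{eq:weights}
\sum_j\sin^2(\pi\theta w_j)\ge k_1/6\qquad\text{for all }1/M\le|\theta|\le1/2 .
\end{equation}
For uniform $w_j$ we have $|\E e^{2\pi i\theta w_j}|\le1/(2M|\theta|)\le1/2$, so $\E\sin^2(\pi\theta w_j)\ge1/4$. By Hoeffding's inequality, the average over $j$ is below $1/5$ with probability at most $e^{-k_1/200}\le M^{-2}$. This average is $\pi M$-Lipschitz in $\theta$, so a union bound over a grid of spacing $1/(100M)$ proves the claim.

\emph{Construction.} Put $d=\lceil4\sqrt{L_0/k_1}\rceil$. For $j\le k_1$, put $s_j=2d+1$ and let $y_j$ be a sum of independent bits with odds $e^{-d},e^{-d+1},\dots,e^d$. To encode $a$, condition on $\sum_jw_jy_j\equiv a\pmod M$; we will see that this event has positive probability. Then encode the carry $c=(a-\sum_jw_jy_j)/M$ by Lemma~\ref{lem:chain}, with $L=L_0$, $\kappa=1/k_1$ and $R_0=R+k_1(2d+1)$, and with all weights multiplied by $M$. To make the encoding $8$-ary, add coordinates with weights $1,8,\dots,M/8$ and $s_j=8$, on which $y$ is always zero. The bounds on $k$ and $S$ follow.

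\emph{Smoothness.} Fix $t$ with $\sum_js_j|t_j|\le L_0$. Let $\phi(c)$ be the MGF at $t$ of the encoding of the carry $c$, which is $(1/k_1)$-log-Lipschitz. Tilting the unconditioned bits by $t$ keeps them independent and multiplies the odds of the bits of $y_j$ by $e^{t_j}$. At most $k_1/32$ indices $j\le k_1$ have $|t_j|>d$. For each other $j$, select one bit $\beta_j$ whose tilted odds lie in $[e^{-1/2},e^{1/2}]$. Let $Z=\sum_jw_j\beta_j$ be the sum over the selected bits.

We have $|\E e^{2\pi i\theta w_j\beta_j}|^2\le1-0.9\sin^2(\pi\theta w_j)$. By \eqref{eq:weights}, it follows that $|\E e^{2\pi i\theta Z}|\le e^{-k_1/20}\le M^{-2}$ for $1/M\le|\theta|\le1/2$. Fourier inversion on $\Z_M$ and on $\Z$ now gives, for every $a$,
\[ \Pr[Z\equiv a\bmod M]\ge\frac1{2M},\qquad|\Pr[Z=a+1]-\Pr[Z=a]|\le\int_{-1/2}^{1/2}2\pi|\theta|\,|\E e^{2\pi i\theta Z}|\,d\theta\le\frac8{M^2}. \]
Let $\Psi(a)=\sum_c\Pr[Z=a-Mc]\phi(c)$. Since $0\le Z\le k_1M$, only $k_1+1$ consecutive values of $c$ can contribute to $\Psi(a)$ and $\Psi(a+1)$. On these values, $\phi$ varies by a factor of at most $e$. So $\Psi$ is log-Lipschitz with constant $16e(k_1+1)/M\le M^{-1/2}/2\le\eta/2$.

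Averaging over the unselected bits, the numerator of the conditional expectation $\hat G_a(t)$ is a positive combination of translates of $\Psi$. So it is $(\eta/2)$-log-Lipschitz. The denominator is the special case $t=0$.
\end{proof}

\subsection{Putting Things Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bit} for $\eps\ge n^{-0.51}$]
By Lemmas~\ref{lem:priv}, \ref{lem:flood} and~\ref{lem:util}, any encoding that satisfies Condition~\ref{cond} and the hypotheses of Lemma~\ref{lem:flood} gives an $\eps$-$\SDP$ protocol with the MSE claimed in Theorem~\ref{thm:formal}.

For Theorem~\ref{thm:main}, use Lemma~\ref{lem:enc}. Here $k_1=\Theta(\ell)$, and $k_1$ is at most an absolute constant times $\ln n$. So for large enough $C$ we have $k_1\le L_0$ and
\[ \ln|W|\le k\ln(61C)+S=O(\sqrt C\ln n)\le L_0/4 . \]
By Lemma~\ref{lem:lattice}, $D$ is polylogarithmic in $n$. Each user sends $O(S)=O(\sqrt{\ell\log n})$ messages. To bound the number of bits, give the $j$th digit from Lemma~\ref{lem:chain} a codeword of length $O(\log(j+2))$, and give the other $O(\ell)$ symbols codewords of length $O(\log(2+\ell))$. The digits use $O(s_0+J\log J)$ bits, where $s_0=O(\sqrt{\ell\log n})$ and $J=O(\ell+\log\log n)$. The other symbols use $O(S\log(2+\ell))$ bits.

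For Theorem~\ref{thm:bit}, let $b=\lceil(18L_0/\eta)^{1/3}\rceil$, $w=(1,b)$ and $s_1=s_2=b^2$. Encode $a$ by the digit and the carry of one $(b,b^2)$-step with $L=L_0$. The carry is at most $(R+b^2)/b\le b^2$ in absolute value. Lemma~\ref{lem:step} with $\phi(c)=e^{t_2c}$ shows that the encoding is smooth with constant $18L_0/b^3\le\eta$. Also $|W|\le n^2$, and $D=O(b)$ by Lemma~\ref{lem:lattice}, so that $D^2/\eta\le n^{0.85+o(1)}$. There are two symbols, and $S=2b^2=O((\log n/\eps)^{2/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}, and of the case $\eps<n^{-0.51}$]
Put $\eps_0=n^{-0.51}$ and $\Delta=\eps/(e^{\eps_0}-1)$. Each user rounds $\Delta x_i$ randomly and without bias to an adjacent integer, and runs the protocol above with parameter $\eps_0$. For that protocol, $\lceil\Delta\rceil\le R$. The analyzer divides its estimate by $\Delta$.

As a function of $\Delta x_i$, the probability of a view is the linear interpolation of a sequence whose consecutive terms are within a factor $e^{\eps_0}$ of each other. So it is either identically zero or $(e^{\eps_0}-1)$-log-Lipschitz, and the protocol is $\eps$-$\SDP$. Rounding has variance at most $n/4=o(\eps_0^{-2})$. The MSE is therefore at most $(1+\rho/4+o(1))\cdot2/\eps^2$. With the protocol of Theorem~\ref{thm:main}, this proves the corollary.

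If $\eps<\eps_0$, then $2/\eps^2=(1+o(1))\Var(\DLap(\eps))$, and the communication bounds for $\eps_0$ imply those for $\eps$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:bit}.
\end{proof}

\section{Fewer Messages from a Larger Alphabet}

In this section we prove Theorem~\ref{thm:long}, so $\eps$ is a constant. In the central model, approximate-DP with tiny $\delta$ can be converted to pure-DP by occasionally outputting a random answer (see, e.g.,~\cite{LWMW25}). We give a distributed conversion. It needs an extremely small $\delta$, which we obtain first.

\begin{lemma}\label{lem:inner}
Let $L_1=C_1(\ln\ln n)^2$ for a constant $C_1\ge1$. There is an $(\eps,e^{-nL_1/10})$-$\SDP$ counting protocol with the MSE of Lemma~\ref{lem:util}, in which each user sends exactly $m=O(\sqrt{C_1}\ln\ln n)$ messages from an alphabet of size $O(\log\log n)$. The implicit constants do not depend on $C_1$.
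\end{lemma}

\begin{proof}
Use Algorithm~\ref{alg:rand} with the encoding of Lemma~\ref{lem:chain} for $L=L_1$, $\kappa=\eta$ and $R_0=R$. Then $S=O(\sqrt{C_1}\ln\ln n)$, and Condition~\ref{cond} on $|W|$ holds. Pad with a dummy symbol to make the number of messages fixed, which reveals nothing new. Let $u_j=8e_j-e_{j+1}$. Let $\Df$ be the distribution of $\sum_{j<J}z_ju_j\in10B$, where the $z_j$ are independent and have distributions $f_j(z)\propto e^{-L_1z^2/(2s_j^2)}$ on the integers in $[-s_j,s_j]$. By Lemma~\ref{lem:priv}, it suffices to show that transfers have error $e^{-nL_1/10}$.

Fix $j$, and write $f=f_j$, $s=s_j$, $T=L_1/s$ and $F_j=f^n$. The distribution $F_j$ is symmetric and log-concave. Let $c_j^*\ge0$ maximize $F_j(c)e^{Tc}$. Then $F_j(c_j^*)e^{Tc_j^*}\ge\hat f(T)^n/(2sn+1)$ and $F_j(c_j^*)e^{Tc_j^*/2}\le\hat f(T/2)^n$. By Markov's inequality,
\[ \Pr_{c\sim F_j}[c\ge c_j^*]\le\hat f(T/2)^ne^{-Tc_j^*/2}\le(2sn+1)\Big(\frac{\hat f(T/2)^2}{\hat f(T)}\Big)^n\le(2sn+1)\big((2s+1)^2e^{-L_1/4}\big)^n . \]
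The last step uses the fact that $-L_1z^2/(2s^2)+\theta z$ has maximum $L_1/8$ when $\theta=T/2$, and equals $L_1/2$ at $z=s$ when $\theta=T$. Call $\sum_jc_ju_j$ \emph{good} if $|c_j|\le c_j^*$ for all $j$. The restriction $F^{\rm bad}$ of $F$ to the other points has mass at most $e^{-nL_1/10}$. We take $E=G_{a_1}G_{a_2}F^{\rm bad}$. Then \eqref{eq:transfer} is trivial at $v$ unless $v-y^*=\sum_jc_ju_j$ is good for some $y^*\in A$. In that case we prove \eqref{eq:loglin}.

By log-concavity, $c_j$ is a mode of the tilt $\tilde F_j$ of $F_j$ by some $\theta_j\in[-T,T]$. Chebyshev's inequality gives $\tilde F_j(c_j)=\Omega(1/(s\sqrt n))$. Every atom of the corresponding tilt of $f$ has mass at least $p=e^{-2L_1}/(2s+1)=n^{-o(1)}$. Considering two adjacent atoms shows that its characteristic function has modulus at most $1-2p+2p\cos(\omega/2)\le e^{-p\omega^2/5}$ for $|\omega|\le\pi$. By Fourier inversion, consecutive values of $\tilde F_j$ differ by $O(1/(pn))$. Thus
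\[ F_j(c_j-d)/F_j(c_j)=e^{\theta_jd}\big(1-O(n^{-1/3})\big) \]
for all $d$ of polylogarithmic size. By Lemma~\ref{lem:lattice}, this covers the coefficients of $y-y^*$ for every $y\in A$. Define $t$ by $t_J=0$ and $8t_j-t_{j+1}=\theta_j$, so that $\ip t{u_j}=\theta_j$. Downward induction gives $s_j|t_j|\le L_1$. Hence \eqref{eq:loglin} holds by Lemma~\ref{lem:chain}, and \eqref{eq:compare} finishes the proof.
\end{proof}

Next we replace every message by a random codeword. Typical views will still be decodable, but every view will be plausible under every dataset.

\begin{lemma}\label{lem:code}
For every $\zeta>0$ there are constants $r$ and $C_2$ with the following property. Consider a counting protocol in which each user sends exactly $m\le\ln n$ messages from an alphabet $\Sigma$ with $|\Sigma|\le\ln n$. Put $N=mn$. There are distributions $(H_\sigma)_{\sigma\in\Sigma}$ on multisets of $r$ symbols from an alphabet of size at most $n^{1+\zeta}$ such that:
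\begin{enumerate}
\item[(i)] If each message $\sigma$ is replaced by an independent sample from $H_\sigma$, then on every dataset the old view can be recovered from the new view with probability $1-O(n^{-5})$.
\item[(ii)] For all $\sigma,\sigma'\in\Sigma^N$, we have $\prod_iH_{\sigma_i}\le(\ln n)^{C_2N}\prod_iH_{\sigma'_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $r\ge12$ with $r\zeta/2\ge12+\zeta$, and put
\[ K=\lceil N^{1+\zeta/2}\rceil,\quad\nu=(N/K)^r,\quad\gamma=N^{-6},\quad\Gamma=\lceil\ln n\rceil^{r+3},\quad\Pi=\Big\lceil\frac N{32e^2r^r|\Sigma|\nu}\Big\rceil . \]
For each $\sigma$, draw a \emph{short list} of $\Pi$ tuples and a \emph{long list} of $\Gamma\Pi$ tuples, all independent and uniform in $[K]^r$. The distribution $H_\sigma$ outputs the elements of one of the following tuples:
\begin{itemize}
\item with probability $\gamma/2$, a uniform tuple from $[K]^r$;
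\item with probability $\gamma/2$, a uniform element of $[K]$ repeated $r$ times;
\item with probability $\Gamma^{-2}$, a uniform entry of the long list of $\sigma$;
\item otherwise, a uniform entry of the short list of $\sigma$.
\end{itemize}
We show that (i) and (ii) each hold with probability $1-o(1)$ over the lists.

\emph{Proof of (i).} Except with probability $O(N^{-5})$, the users pick a set $I$ of $N$ distinct list positions, at most $2N/\Gamma^2$ of which are in long lists. The decoder searches for a multiset $I'$ of $N$ positions, with the same bound on long positions, that produces the view. It outputs the symbols that own these positions.

Suppose $I'\ne I$. Cancelling common positions leaves $j\ge1$ positions of $I$, and a multiset of $j$ positions disjoint from those, that produce the same $rj$ elements. For a fixed choice of both, this has probability at most $(rj)!/K^{rj}$ over the lists. The number of multisets with $j_2$ long positions and $j-j_2$ short ones is at most $(2|\Sigma|\Pi)^j\Gamma^{j_2}/(j_2!(j-j_2)!)$. So the probability that some $I'\neq I$ exists is at most
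\[ \sum_{j=1}^N\binom Nj\frac{(4|\Sigma|\Pi)^j}{j!}\Big(\frac{rj}K\Big)^{rj}\Gamma^{\min\{j,2N/\Gamma^2\}}\le\sum_{j=1}^N\Big(\frac14\Big(\frac jN\Big)^{r-2}\Big)^j\Gamma^{\min\{j,2N/\Gamma^2\}} . \]
A term with $j\le N/\Gamma$ is at most $4^{-j}(j/N)^{r-3}$. A term with $j>N/\Gamma$ is at most $4^{-j}\Gamma^{2j/\Gamma}\le2^{-j}$. So the sum is $O(N^{-9})$. Up to permutation there are only $n+1$ datasets, so Markov's inequality and a union bound give (i).

\emph{Proof of (ii).} With probability $1-o(1)$, the following hold for all $T\subseteq[K]$.
\begin{itemize}
\item[(U)] If $|T|\le rN$, then at most a $\nu\ln^3n$ fraction of any list lies in $T^r$.
\item[(L)] If $|T|\ge N/\ln n$, then at least a $\nu/(4\ln^rn)$ fraction of any long list consists of tuples of $r$ distinct elements of $T$.
\end{itemize}
Indeed, it suffices to consider $|T|=rN$ and $|T|=\lceil N/\ln n\rceil$, and there are $e^{O(N\ln n)}$ such sets. Since $\nu\Pi=\Omega(N/\ln n)$, Chernoff bounds give failure probability $e^{-\Omega(N\ln^2n)}$ for each set and each list.

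Write $H_\sigma=H^0+\bar H_\sigma$, where $H^0$ is the contribution of the first two cases and does not depend on $\sigma$. Let $I\subseteq[N]$, and let $v$ be a multiset of size $r|I|$. By (U),
\[ \Big(\prod_{i\in I}\bar H_{\sigma_i}\Big)(v)\le(\nu\ln^3n)^{|I|} . \]
To bound $(\prod_{i\in I}H_{\sigma'_i})(v)$ from below, draw the samples one at a time, and require each to fit in the unused part of $v$. Suppose $j$ samples remain, so that $rj$ elements are unused.
\begin{itemize}
\item If some unused element has multiplicity at least $r$, the next sample fits with probability at least $\gamma/(2K)\ge\nu$.
\item Otherwise at least $j$ distinct elements are unused. If $j\ge N/\ln n$, then by (L) the sample fits with probability at least $\nu/(4\Gamma^2\ln^rn)$.
\item In each of the remaining steps, of which there are at most $N/\ln n$, it fits with probability at least $\gamma/(2K^r)=\nu/(2N^{r+6})$.
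\end{itemize}
Since $(2N^{r+6})^{N/\ln n}=e^{O(N)}$, we get $\prod_{i\in I}\bar H_{\sigma_i}\le(\ln n)^{O(N)}\prod_{i\in I}H_{\sigma'_i}$. Finally, expand $\prod_iH_{\sigma_i}$ into the $2^N$ terms $(H^0)^{N-|I|}\prod_{i\in I}\bar H_{\sigma_i}$, and use $H^0\le H_{\sigma'_i}$ for $i\notin I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Apply Lemma~\ref{lem:code} to the protocol of Lemma~\ref{lem:inner}. The new analyzer decodes the old view and runs the old analyzer. Each user sends $rm=O(\log\log n)$ messages, and the MSE increases by $O(1/n)$.

Let $V,V'$ be the distributions of the old view on neighboring datasets, and let $\tilde V,\tilde V'$ be those of the new view. The positive part of $V-e^\eps V'$ has mass at most $\delta=e^{-nL_1/10}$. By (ii), it follows that $\tilde V\le(e^\eps+\delta(\ln n)^{C_2N})\tilde V'$. For large enough $C_1$,
\[ \delta(\ln n)^{C_2N}=\exp\Big(-\big(C_1/10-O(\sqrt{C_1})\big)\,n(\ln\ln n)^2\Big)=o(1). \]
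Starting from a slightly smaller $\eps$ proves the theorem, with the MSE claimed in Theorem~\ref{thm:formal}.
\end{proof}

\section{Lower Bounds}

We now prove Theorem~\ref{thm:lower}. Let $m$ bound the expected number of messages on both inputs. We may assume $m\le\ln n$, since $\ell=O(\log n)$. Let $x$ be a uniform bit, and let $Y$ be the vector of message counts of a user with input $x$.

We use the MGF condition of~\cite{GGK20}. For a vector $z$ with entries in $[0,1]$, put $M_x(z)=\E[\prod_\sigma z_\sigma^{Y_\sigma}\mid x]$. Comparing the all-zero and all-one datasets gives $M_0(z)^n\le e^{\eps n}M_1(z)^n$, and vice versa. Thus
\begin{equation}\label{eq:mgf}
e^{-\eps}M_1(z)\le M_0(z)\le e^\eps M_1(z).
\end{equation}

Let $\Sigma_0$ be a set of $k$ messages. Call a user \emph{ordinary} if all their messages lie in $\Sigma_0$, and suppose that this event has probability at least $1/2$. Write $\E'$ for expectation conditioned on it.

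\begin{lemma}\label{lem:phase}
For every integer $h\ge2\pi\alpha$, there are $\theta\in\R^k$ and $\theta_0\in\R$ with
\[ \E'\big[1-\cos(\pi x/h+\ip\theta Y-\theta_0)\big]\le20k\ln n/n . \]
\end{lemma}

\begin{proof}
Give the users independent uniform inputs. With probability at least $1/2$, at least $n/4$ users are ordinary. So we can fix the set of ordinary users, of size $n'\ge n/4$, and the inputs and messages of the others, so that the conditional MSE is at most $2\alpha^2$. The pairs $(x_i,Y_i)$ of the ordinary users are then independent, each with the law of $(x,Y)$ under $\E'$. The analyzer yields an estimate $\tilde a$ of their total $a=\sum_ix_i$ from $V=\sum_iY_i$. With $\omega=\pi/h$,
\[ \sum_v\big|\E[e^{i\omega a}\bone_{V=v}]\big|\ge|\E e^{i\omega(a-\tilde a)}|\ge1-\omega^2\alpha^2\ge3/4 . \]
Views with more than $n^3$ messages contribute at most $1/4$, by Markov's inequality. So some term is at least $\frac12(n^3+1)^{-k}\ge n^{-5k}$. Each $\E[e^{i\omega a}\bone_{V=v}]$ is a Fourier coefficient of $\theta\mapsto(\E'e^{i(\omega x+\ip\theta Y)})^{n'}$. Hence, for some $\theta$, we have $|\E'e^{i(\omega x+\ip\theta Y)}|\ge n^{-5k/n'}\ge1-20k\ln n/n$. Let $\theta_0$ be the argument of this expectation.
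\end{proof}

We also use the two-constants theorem (see~\cite[Section 4.3]{Ran95}) in the following form. There is an absolute constant $\omega_0>0$ with this property. If $f$ is holomorphic in the disc $|z|<2$, with $|f|\le1$ on the disc and $|f|\le\beta\le1$ on its real diameter, then $|f(-i)|\le\beta^{\omega_0}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a) and (b)]
For (a), let $\Sigma_0$ be the whole alphabet. For (b), let $\Sigma_0$ consist of the strings of length at most $\zeta\log_2n$. If a user is then ordinary with probability less than $1/2$, the expected number of bits is $\Omega(\log n)$, and we are done. In both cases $\alpha^2k\le2n^{1-\zeta}$, and it suffices to prove that $m=\Omega(\sqrt{\ell\log n})$.

Apply Lemma~\ref{lem:phase} with $h=\lceil2\pi\alpha\rceil$. Reduce $h\theta$ modulo $2\pi$ to $\theta'\in[0,2\pi)^k$, and put $X=\ip{\theta'}Y$. Then $X\ge0$ and $\E'X\le4\pi m$. Using $|e^{ih\varphi}-1|\le h|e^{i\varphi}-1|$ and the Cauchy--Schwarz inequality,
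\begin{equation}\label{eq:phase}
\E'\big|(-1)^xe^{iX}-e^{ih\theta_0}\big|\le h\sqrt{40k\ln n/n}\le n^{-\zeta/3}.
\end{equation}
For $\operatorname{Re}z\ge0$, define $P(z)=\E'e^{-zX}$ and $\Phi(z)=\E'(-1)^xe^{-zX}$. Put $T=\zeta\ln n/(24\pi m)$. For real $s\in[0,T]$, the following hold.
\begin{itemize}
\item $|\Phi(s+i\tau)|\le P(s)$ for all real $\tau$.
\item $|\Phi(s)|\le\tanh(\eps/2)P(s)$. This is \eqref{eq:mgf} with $z_\sigma=e^{-s\theta'_\sigma}$ on $\Sigma_0$ and $z_\sigma=0$ elsewhere.
\item $|\Phi(s-i)|\ge P(s)-n^{-\zeta/3}\ge(1-o(1))P(s)$. This follows from \eqref{eq:phase} and from Jensen's inequality, which gives $P(s)\ge e^{-4\pi ms}\ge n^{-\zeta/6}$.
\end{itemize}
If $T<4$, then $m=\Omega(\log n)$. Otherwise, note that $\ln P$ is convex with derivative in $[-4\pi m,0]$. So on some interval $[s_0-2,s_0+2]\subseteq[0,T]$, this derivative varies by at most $\nu=4\pi m/\lfloor T/4\rfloor=O(m^2/\log n)$. Let $\lambda$ be the affine function tangent to $\ln P$ at $s_0$. Then $0\le\ln P-\lambda\le2\nu$ on the interval. The two-constants theorem, applied to $f(z)=\Phi(s_0+z)e^{-\lambda(s_0+z)-2\nu}$, gives
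\[ (1-o(1))e^{-2\nu}\le|f(-i)|\le\tanh(\eps/2)^{\omega_0}. \]
Hence $\nu=\Omega(\ell)$, that is, $m^2=\Omega(\ell\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Here $k=2$ and all users are ordinary. We may assume $\zeta\le0.1$.

\emph{The messages lie on two parallel lines.} Apply Lemma~\ref{lem:phase} with $h=\lceil2\pi n^{1/2-\zeta}\rceil$. Call a pair $(x,y)$ \emph{typical} if $\|y\|_1\le n^{\zeta/10}$ and $\pi x/h+\ip\theta y-\theta_0$ is within $n^{-1/2+\zeta/2}$ of $2\pi\Z$. By Markov's inequality, $(x,Y)$ is typical with probability at least $1-n^{-\zeta/20}$.

Consider a minimal linear dependency $\sum_i\lambda_i(1,y_i)=0$ among typical pairs $(x_i,y_i)$. It has at most four terms, and by Cramer's rule we may take the $\lambda_i$ to be integers of size $O(n^{\zeta/5})$. Then $(\pi/h)\sum_i\lambda_ix_i$ is within $O(n^{-1/2+0.7\zeta})<\pi/h$ of $2\pi\Z$. Since $|\sum_i\lambda_ix_i|<h$, this forces $\sum_i\lambda_ix_i=0$. Minimal dependencies span all dependencies, so $x$ is an affine function of $y$ on typical pairs.

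It follows that there are coprime integers $w_1,w_2$ and integers $a_0\ne a_1$ such that $\ip wy=a_x$ for all typical $(x,y)$. (If each $x$ has only one typical $y$, take any $w$ that separates the two.) By symmetry, assume $b:=|w_2|\ge|w_1|$.

\emph{The lattice points on these lines are far apart.} Put $T=\zeta\ln n/(40m)$ and $\eps_1=\eps+1$. We may assume $T\ge2\eps_1+1$, since otherwise $m=\Omega(\log n)$. Let
\[ \psi_x(t)=\ln\E\big[e^{-\ip tY}\bone_{(x,Y)\text{ typical}}\mid x\big]. \]
For $t\in[0,T]^2$, Jensen's inequality gives $\E[e^{-\ip tY}\mid x]\ge n^{-\zeta/40}$, so the atypical pairs are negligible. Thus \eqref{eq:mgf} yields
\begin{equation}\label{eq:psi}
|\psi_0(t)-\psi_1(t)|\le\eps_1\qquad\text{for all }t\in[0,T]^2 .
\end{equation}
Between the two points $(T/2,T/2)\pm Tw/(2b)$, the function $\psi_0-\psi_1$ changes by exactly $T|a_0-a_1|/b$ in absolute value. Therefore $b\ge T/(2\eps_1)$ and $0<|a_0-a_1|<b$. Since $w_1y_1\equiv a_x\pmod b$, the typical values of $y_1$ for input $x$ lie in a single class $r_x+b\Z$, and $r_0\not\equiv r_1\pmod b$.

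\emph{Many of these points are needed.} Let $\mu_x(s)=-\frac d{ds}\psi_x(s,0)$. This is the mean of $Y_1$ under a tilted distribution, so it is nonincreasing and lies in $[0,2m]$. Its rate of decrease is the variance of that distribution. A variable on $r_x+b\Z$ whose mean is at distance $d$ from this set has variance at least $d(b-d)\ge bd/2$. So
\[ -\mu_x'\ge(b/2)\dist(\mu_x,r_x+b\Z). \]
We claim that $\mu_0+\mu_1$ decreases by more than $b/8$ on every interval $I\subseteq[0,T]$ of length $2\eps_1+1\ge3$. Suppose it does not. Then
\[ \int_I\dist(\mu_0-\mu_1,\;r_0-r_1+b\Z)\le1/4 . \]
So at some point of $I$, the difference $\mu_0-\mu_1$ is within $1/12$ of some $r\in r_0-r_1+b\Z$, and $r$ is a nonzero integer. The difference varies by at most $b/8$ on $I$, so $r$ is the nearest point of this class throughout $I$. Hence $|\int_I(\mu_0-\mu_1)|\ge|I|-1/4>2\eps_1$, which contradicts \eqref{eq:psi}.

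Summing over disjoint intervals gives $4m\ge\lfloor T/(2\eps_1+1)\rfloor\,b/8=\Omega(T^2)$. Since $T=\Theta(\log n/m)$, we conclude that $m^3=\Omega(\log^2n)$.
\end{proof}

\section{Conclusions and Open Questions}

For constant $\eps$, pure-$\SDP$ counting with optimal error costs $\Theta(\sqrt{\log n})$ bits per user, or $\Theta(\log^{2/3}n)$ one-bit messages, both in expectation and in the worst case. Some questions remain.

\begin{itemize}
\item \textbf{Constantly many long messages.} For alphabets of size $n^{1+\zeta}$ or more, we have no superconstant lower bound on the number of messages. Can the $O(\log\log n)$ in Theorem~\ref{thm:long} be reduced to $O(1)$? Can its analyzer be made efficient?
\item \textbf{Dependence on $\eps$.} Our bounds on the total number of bits differ by a factor of $O(\log(2+\ell))$. For one-bit messages, we have determined the dependence on $n$ but not on $\eps$.
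\item \textbf{Histograms.} Running our protocol on each bucket gives communication at least linear in the number of buckets. The question from~\cite{GKM24} of whether polylogarithmic communication suffices is not addressed here.
\end{itemize}

\end{document}
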